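# Connecting the Dots on the Whole Line: Short Proofs for Discretized Privacy Loss Distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doroshenko, Ghazi, Kamath, Kumar, and Manurangsi gave two algorithms that replace a privacy loss distribution (PLD) by one supported on a prescribed finite grid. The first returns the best pessimistic estimate, and the second returns a valid optimistic estimate. We give short, self-contained proofs of both guarantees, for arbitrary pairs of distributions. The idea is to continue the hockey-stick curve to negative arguments, where it always equals $1-\alpha$. A single identity then shows that the discretization outputs two probability distributions with the intended curve, and each guarantee reduces to comparing that curve with one line per grid cell.

**Keywords:** differential privacy, privacy loss distribution, hockey-stick divergence, discretization

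## 1 Introduction

Numerical accountants for differential privacy [3] compose mechanisms by convolving their privacy loss distributions [5, 9, 10]. Before this can be done, each PLD must be moved onto a finite grid, with an error of known sign. A *pessimistic* estimate can only increase $\delta(\varepsilon)$, and an *optimistic* estimate can only decrease it.

Doroshenko et al. [2] construct both kinds of estimate from the hockey-stick curve. Their pessimistic estimate interpolates the curve at the grid points, and is the best possible [2, Lemma 4.1]. Their optimistic estimate is a convex hull of points taken from tangents, and its correctness is [2, Theorem 5.4]. Both results rest on a five-condition description of the curves of grid-supported PLDs [2, Lemma 3.2], which is verified through several telescoping sums.

The pessimistic estimate has a second description, in which the likelihood ratio is rounded randomly to a neighboring grid point without changing its mean. Feldman and Shenfeld [4] use this description and relate it to dual quantization [11]. The same splitting appears in channel upgrading [8, 12]. We know of no proof of the optimistic guarantee other than the original.

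### Our Contributions

We reprove both guarantees without invoking any earlier result. On the whole real line, the grid has two unbounded cells, and these absorb the boundary conditions that [2] treats separately.

- The correctness of the discretization becomes one identity (Lemma 3.1). The total masses of the two output distributions are read off as the two coefficients of the line $1-\alpha$.
- The pessimistic guarantee (Theorem 4.1) follows by writing the estimate as a maximum of lines.
- The optimistic guarantee (Theorem 5.2) follows from one two-sided bound that holds on every cell. No differentiability is needed.

The algorithms and statements belong to [2], as does the use of chords and tangents. Expanding a convex polygon in hinge functions is classical [6]. Recovering a distribution from the second derivative of such a curve is standard in option pricing [1, 7], and has been used for privacy curves [5]. Our contribution is the shorter route to the two guarantees.

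## 2 Preliminaries

Write $[x]_+=\max\{x,0\}$ and $b(\alpha)=[1-\alpha]_+$.

### 2.1 Hockey-Stick Curves and Domination

For probability distributions $P,Q$ on a measurable space $\Omega$, define
$$h_{(P,Q)}(\alpha)=\sup_{S}\,\big(P(S)-\alpha\,Q(S)\big)\qquad\text{for all }\alpha\in\mathbb R,$$
where $S$ ranges over measurable sets. At $\alpha=e^\varepsilon$ this is the usual hockey-stick divergence $\delta(\varepsilon)$.

The curve $h=h_{(P,Q)}$ is a supremum of lines with slopes in $[-1,0]$. The sets $\emptyset$ and $\Omega$ give the lines $0$ and $1-\alpha$, and $\Omega$ is optimal when $\alpha\le0$. Therefore
$$h\text{ is convex, non-increasing and 1-Lipschitz};\qquad h\ge b;\qquad h=b\text{ on }(-\infty,0].\tag{1}$$
A *tangent* at $u$ is any line that lies below $h$ and meets it at $u$. By (1), tangents exist at every point and have slopes in $[-1,0]$.

Following [13], we write $(A,B)\preceq(P,Q)$, and say that $(P,Q)$ *dominates* $(A,B)$, if $h_{(A,B)}\le h_{(P,Q)}$. Negative arguments do not affect this order, since all curves agree there.

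### 2.2 Privacy Loss Distribution

Let $p,q$ be densities of $P,Q$ with respect to a measure $\mu$. The PLD of $(P,Q)$ is the law under $P$ of $L=\log(p/q)\in(-\infty,+\infty]$. The supremum defining the curve is attained at $S=\{p>\alpha q\}$, so
$$h_{(P,Q)}(\alpha)=\int[p-\alpha q]_+\,d\mu,\qquad\text{which for }\alpha\ge0\text{ equals }\ \mathbb E_P\big[1-\alpha e^{-L}\big]_+ .\tag{2}$$

## 3 Finitely-Supported PLDs

Fix *grid points* $0=\alpha_0<\dots<\alpha_n<+\infty$, and let $\mathcal A=\{\alpha_0,\dots,\alpha_n,+\infty\}$. A *grid pair* is a pair of distributions whose PLD is supported on $\log\mathcal A$. The grid points divide $\mathbb R$ into the closed *cells*
$$(-\infty,0],\quad[\alpha_0,\alpha_1],\quad\dots,\quad[\alpha_{n-1},\alpha_n],\quad[\alpha_n,+\infty).$$

A *polygon* is a function $f:\mathbb R\to\mathbb R$ that is affine on every cell, equals $1-\alpha$ on the first cell, and is constant on the last. It is determined by its values at the grid points.

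> **Algorithm 1** (DiscretizePLD [2]). Given a polygon $f$, let $Q(\alpha_i)$ be the slope of $f$ just right of $\alpha_i$ minus its slope just left of $\alpha_i$, for $0\le i\le n$. Set
> $$P(\alpha_i)=\alpha_i\,Q(\alpha_i),\qquad P(+\infty)=f(\alpha_n),\qquad Q(+\infty)=0 .$$

In [2], $Q(0)$ is defined as the leftover mass. The next lemma shows that this is the same number.

**Lemma 3.1.** *The curve of every grid pair is a polygon. Conversely, for every convex nonnegative polygon $f$, Algorithm 1 returns a grid pair with curve $f$.*

*Proof.* By (2), the curve of a grid pair is, on $[0,\infty)$, a mixture of the constant $1$ and the functions $[1-\alpha/\alpha_i]_+$ with $i\geq1$. Together with (1), this gives the first claim.

For the converse, $P$ and $Q$ are nonnegative because $f$ is convex and nonnegative. For every real $\alpha$,
$$f(\alpha)\;=\;f(\alpha_n)+\sum_{i=0}^nQ(\alpha_i)\,[\alpha_i-\alpha]_+\;=\;\sum_{x\in\mathcal A}\big[P(x)-\alpha\,Q(x)\big]_+ .\tag{3}$$
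The first equality holds because its two sides agree on the last cell and have the same change of slope at every grid point. The second is the definition of $P$.

For $\alpha\le0$, identity (3) reads $1-\alpha=P(\mathcal A)-\alpha\,Q(\mathcal A)$. Hence $P$ and $Q$ are probability distributions, and (2) and (3) give $h_{(P,Q)}=f$. Finally, $P(x)/Q(x)=x$ whenever $P(x)>0$, so $(P,Q)$ is a grid pair. ∎

## 4 Pessimistic PLDs with Finite Support

From now on, $(A,B)$ is an arbitrary pair of distributions and $h=h_{(A,B)}$.

**Theorem 4.1.** *Let $f$ be the polygon that agrees with $h$ at $\alpha_0,\dots,\alpha_n$. On input $f$, Algorithm 1 returns a grid pair $(P^\uparrow,Q^\uparrow)\succeq(A,B)$. Every grid pair that dominates $(A,B)$ also dominates $(P^\uparrow,Q^\uparrow)$.*

*Proof.* Let $c_I$ be the line that agrees with $f$ on the cell $I$. Then
$$c_I\ge h\ \text{ on }I,\qquad c_I\le h\ \text{ outside }I .$$
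For a bounded cell, this holds because $c_I$ is a chord of the convex function $h$. For the unbounded cells, $c_I$ is $1-\alpha$ or the constant $h(\alpha_n)$, and it follows from (1).

Thus $f\ge h\ge0$, and $f=\max_Ic_I$ is convex. By Lemma 3.1, the output is a grid pair with curve $f$, so it dominates $(A,B)$.

The curve of any other dominating grid pair is a polygon $g\ge h$. Then $g\ge f$ at the grid points, and so $g\ge f$ everywhere. ∎

**Remark 4.2.** The pseudocode in the arXiv version of [2] places mass $h(+\infty)=\lim_{\alpha\to\infty}h(\alpha)$ at $+\infty$, where we place $h(\alpha_n)$. If these numbers differ, as they do for the Gaussian mechanism, the printed $P$ has total mass less than $1$. So this correction is necessary, and it changes nothing when the printed output is a pair of distributions.

### 4.1 Comparison to Earlier Proofs

In [2], the sign of $Q(0)$, the total mass of $P$, and the curve of the output are established by separate computations. Here the first is just convexity at $0$, and the other two are both contained in (3).

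Mean-preserving rounding [4, 11] gives domination quickly, through Jensen's inequality. To obtain Theorem 4.1 that way, one must also handle ratios beyond the last grid point, rebuild a pair from the rounded ratio, and identify that pair with the output of Algorithm 1. Identity (3) works with the output directly, so none of these steps arises. It also serves the optimistic estimate, which mean-preserving rounding does not produce.

## 5 Optimistic PLDs with Finite Support

Theorem 4.1 has no optimistic counterpart [2, Lemma 5.1]. We record a small example, which is not used afterwards.

**Lemma 5.1.** *The grid pairs dominated by $(A,B)$ need not have a greatest element.*

*Proof.* Take $\mathcal A=\{0,1,2,+\infty\}$, $A=(0,\frac34,\frac14)$, and $B=(\frac12,\frac12,0)$. Then $h(\alpha)=\max\{1-\frac\alpha2,\frac14\}$ for $\alpha\ge0$. The polygons with values $(1,\frac12,0)$ and $(1,\frac14,\frac14)$ at the grid points are convex and nonnegative, and their maximum is $h$. By Lemma 3.1, a greatest element would have curve $h$. But $h$ has a corner at $\frac32$, so it is not a polygon. ∎

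### 5.1 The Tangent and Convex Hull Construction

As in [2], assume that $1$ is a grid point. For a cell $I$, let $v_I$ be its endpoint nearest to $1$. If $I$ is bounded, let $u_I$ be its other endpoint.

> **Algorithm 2** (OptimisticPLD [2]).
> 1. For each bounded cell $I$, let $t_I$ be a tangent to $h$ at $u_I$. For each unbounded cell $I$, let $t_I$ be the line that agrees with $b$ on $I$.
> 2. Form one *candidate* $(v_I,\,t_I(v_I))$ per cell.
> 3. On $[0,\alpha_n]$, let $f$ be the lower boundary of the convex hull of the candidates. Elsewhere, let $f=b$.
> 4. Run Algorithm 1 on $f$.

These are exactly the candidates of [2]. The bounded cells to the left of $1$ give its forward pass, and those to the right give its backward pass. The unbounded cells give its two added points, $(0,1)$ and $(\alpha_n,0)$.

By the definition of the hull, $f$ is the greatest convex function on $[0,\alpha_n]$ lying on or below every candidate, and it is affine between consecutive grid points.

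**Theorem 5.2.** *For any choice of tangents, Algorithm 2 returns a grid pair $(P^\downarrow,Q^\downarrow)\preceq(A,B)$.*

*Proof.* We claim that, for every cell $I$,
$$b\le t_I\le h\quad\text{on }I.\tag{4}$$
On an unbounded cell, $t_I=b\le h$. On a bounded cell, $t_I\le h$ by tangency, and $t_I(u_I)=h(u_I)\ge b(u_I)$. Moreover, $t_I-b$ does not decrease as we move from $u_I$ toward $1$: the slope of $t_I$ is in $[-1,0]$, while $b$ has slope $-1$ left of $1$ and slope $0$ right of $1$. This proves (4).

*The left inequality makes the output valid.* The convex function $b$ lies on or below every candidate, so $f\ge b$. The candidates $(0,1)$ and $(\alpha_n,0)$ force equality at $0$ and $\alpha_n$. Hence $f$ is a nonnegative polygon, with slope at least $-1$ just right of $0$ and at most $0$ just left of $\alpha_n$. It is therefore convex on all of $\mathbb R$. By Lemma 3.1, the output is a grid pair with curve $f$.

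*The right inequality makes the output optimistic.* Every grid point is $v_J$ for some cell $J$, so $f\le h$ at all grid points. On a bounded cell $I$, we thus have
$$f(u_I)\le h(u_I)=t_I(u_I)\qquad\text{and}\qquad f(v_I)\le t_I(v_I).$$
Since $f$ is affine on $I$, it follows that $f\le t_I\le h$ on $I$. On the unbounded cells, $f=b\le h$. ∎

### 5.2 Comparison to the Original Proof

The proof in [2] begins with a four-part lemma about the forward and backward candidates. It then enumerates the vertices of the hull, checks three validity conditions, and proves domination on three ranges of $\alpha$.

Indexing the candidates by cells turns the two passes and the two added points into a single rule, and (4) replaces the four-part lemma. Using the hull only as a greatest convex minorant removes the enumeration of vertices. Monotonicity of $f$ needs no check, because it follows from (3).

## 6 Discussion & Open Problems

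Both guarantees come from choosing one line per cell and applying identity (3). Chords give the least grid pair above $(A,B)$. Tangents, followed by a convex hull, give a grid pair below it.

Our proof of Theorem 5.2 shows that the optimistic estimate is valid, but does not measure its accuracy. It leaves untouched the question raised in [2] of which optimistic estimate behaves best under many compositions.
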